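\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Centers on unbounded algebraic hypersurfaces]{Spherical Radon transforms with centers on unbounded algebraic hypersurfaces in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
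We study the spherical Radon transform with centers on an unbounded real algebraic hypersurface, acting on functions which need not have compact support. We prove that every hyperboloid is a set of injectivity for $L^p(\R^n)$ when $1\le p\le 2n/(n-1)$, the range known for closed surfaces, and that every paraboloid is one when $1\le p\le2$. For $1\le p\le 2$, it follows that a quadric fails to be a set of injectivity exactly when it is a harmonic cone. In arbitrary degree, we treat hypersurfaces whose asymptotic tangent hyperplanes have a common point. For these we prove the Agranovsky--Quinto conjecture, with no smoothness or symmetry assumption, and we prove an $L^p$ version when the hypersurface is smooth at infinity. The proofs use the Volterra structure of division by a polynomial on the Fourier side.
\end{abstract}

\maketitle

\noindent\textbf{Keywords} - spherical Radon transform, sets of injectivity, harmonic cones, Herglotz waves, Volterra equations

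\section{Introduction}

In this paper, we ask when a function on $\R^n$, $n\ge2$, is determined by its integrals over all spheres centered on a given unbounded hypersurface $S$. If this holds for every function in some class, $S$ is called a set of injectivity for that class. The question arises in thermoacoustic tomography, where $S$ carries the detectors, and in approximation by radial functions \cite{KK,LP}.

In \cite{AQ96}, the authors classify the sets of injectivity for compactly supported functions in the plane. They conjecture that, in $\R^n$, a set of non-injectivity lies in the union of a harmonic cone and an algebraic set of dimension at most $n-2$. A harmonic cone is a translate of the zero set of a nonzero homogeneous harmonic polynomial. Their proof uses the analytic wavefront set at the edge of the support. The same method shows that hyperboloids are sets of injectivity for compactly supported functions (see \cite[section 7]{Ag}).

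In \cite{AQ01}, the conjecture is proved for distributions with finite support. In \cite{AmK}, domain of dependence arguments show that $S$ is ruled if the support has a convex outer boundary, and in \cite{Ag} the author treats real-analytically ruled surfaces in $\R^3$. Among cones, only the harmonic ones fail to be sets of injectivity \cite{AVZ}, so the difficulty is to show that $S$ is a cone.

In \cite{ABK}, the authors drop the support assumption. They prove that the boundary of a bounded domain is a set of injectivity for $L^p(\R^n)$ if $p\le 2n/(n-1)$, and that spheres are not for larger $p$. The proof rests on the discrete Dirichlet spectrum of the domain. An unbounded surface offers no such spectrum, and a general $L^p$ function offers no edge of support. Uniqueness for non-closed surfaces and functions without compact support is listed as an open problem in \cite[section 5]{KK}.

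In \cite{WHQ}, the authors invert Radon transforms over surfaces of revolution with centers on a cylinder. A Fourier transform along the axis turns the problem into a Volterra equation, which links the data to spherical means in one dimension less.

We work with the equation $\Psi g=\phi$, where $\Psi$ is the polynomial defining $S$, and $\phi$ solves the Helmholtz equation and vanishes on $S$. On the Fourier side the equation is of Volterra type in the radius: if $\hat\phi$ is supported on a sphere, then $\hat g$ is supported in the ball inside it. Hence $g$, multiplied by a polynomial of low degree, is orthogonal to the solutions of the same Helmholtz equation. Comparing $S$ with its dilates then shows that a positive integral vanishes. For paraboloids, the Fourier transform along the axis gives an explicit Volterra formula for $g$, which resembles the reduction in \cite{WHQ}.

We obtain three results. We say that $\Psi$, of degree $d$, has a center if some translate of $\Psi$ has no terms of degree $d-1$.
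\begin{enumerate}
\item If $\Psi$ has a center, and the spherical means of a function with finite moments, not all zero, vanish on $S$, then $S$ lies in a harmonic cone (Theorem \ref{thm:moments}). Thus the conjecture of \cite{AQ96} is equivalent to the existence of a center (Corollary \ref{cor:AQ}).
\item If $\Psi$ has a center and is smooth at infinity, and $S$ is not a cone, then $S$ is nodal for only countably many wave numbers. It is therefore a set of injectivity for $L^p$, $1\le p\le2$ (Theorem \ref{thm:Lp}).
\item For $1\le p\le2$, a quadric is a set of injectivity for $L^p$ unless it is a harmonic cone. For hyperboloids, injectivity holds in the whole range of \cite{ABK}, and this range cannot be enlarged in general (Theorem \ref{thm:quadrics} and Example \ref{ex:sharp}).
\end{enumerate}
The third result solves the problem in \cite{KK} for quadrics and $p\le 2$, and the first two address it in every degree. We do not prove the conjecture of \cite{AQ96} in full, since we do not show that a center must exist.

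Several ingredients are borrowed. The polynomials $Q_j$ in section \ref{sect:center} go back to \cite{LP,AQ96}. Pairing a harmonic polynomial with one of its factors is an idea of Brelot and Choquet \cite{BC}, and our orthogonality argument is modeled on it. The duality between Fourier transforms of boundary measures which vanish on an algebraic set and Dirichlet problems for constant coefficient equations appears in \cite{Bu,RW}. The commuting operator in section \ref{sect:hyp} comes from the classical separation of variables in ellipsoidal coordinates.

Section \ref{sect:defns} collects definitions and three lemmas. Section \ref{sect:center} treats functions with finite moments, and section \ref{sect:Lp} treats $L^p$ functions. In section \ref{sect:examples}, we apply the theory to quadrics.

\section{Definitions}\label{sect:defns}

We use the following notation.
\begin{enumerate}
\item $\Sp$ is the unit sphere in $\R^n$, $\jb{x}=(1+|x|^2)^{1/2}$, and $L^2_s=\{w:\jb{x}^sw\in L^2\}$.
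\item The \emph{spectrum} of a tempered distribution is the support of its Fourier transform.
\item If $\Psi$ is a polynomial of degree $d$, then $\Psi_j$ is its homogeneous part of degree $j$, and
\[
\widetilde\Psi=\sum_\beta|\partial^\beta\Psi|,\qquad
\Psi^\lambda(x)=\lambda^d\Psi(x/\lambda)=\sum_{j=0}^d\lambda^j\Psi_{d-j}(x).
\]
\item The \emph{Herglotz wave} with density $\alpha\in L^2(\Sp)$ is $E\alpha(x)=\int_\Sp e^{ix\cdot\theta}\alpha(\theta)\dd\theta$. It is entire, and by \cite[Theorem 7.1.26]{Ho},
\begin{equation}\label{agmon}
\int_{|x|<R}|E\alpha|^2\dd x\le CR\|\alpha\|^2,\qquad R\ge1.
\end{equation}
In particular, $E\alpha\in L^2_{-s}$ for $s>1/2$. This also holds in dimension one.
\end{enumerate}

\begin{definition}
For $f\in L^p(\R^n)$, let $Z[f]$ be the set of $x$ such that $(k*f)(x)=0$ for every radial Schwartz function $k$. A set $S$ is a \emph{set of injectivity} for $L^p$ if $f\in L^p$ and $S\subset Z[f]$ imply $f=0$.
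\end{definition}

Thus $x\in Z[f]$ if and only if $f$ integrates to zero over almost every sphere centered at $x$. By uniqueness of the Laplace transform, this is also equivalent to $e^{t\Delta}f(x)=0$ for all $t>0$.

\begin{definition}
A real polynomial $\Psi$ of degree $d\ge1$ is \emph{admissible} if it is a product of pairwise non-proportional irreducible real polynomials, each of which changes sign. A point $a$ is a \emph{center} of $\Psi$ if $\Psi(a+x)$ has no terms of degree $d-1$, i.e., if $a\cdot\nabla\Psi_d+\Psi_{d-1}=0$. We call $\Psi$ \emph{smooth at infinity} if $\nabla\Psi_d\ne0$ on $\Sp$.
\end{definition}

An irreducible real polynomial changes sign if and only if its real zero set has dimension $n-1$, if and only if it has a real zero with nonzero gradient \cite[Theorem 4.5.1]{BCR}. It is then irreducible over $\mathbb{C}$, so the regular part of its complex zero set is connected. Consequently, a polynomial or entire function is divisible by an admissible $\Psi$ as soon as it vanishes on a nonempty open set of regular real zeros of each factor.

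\begin{lemma}[\cite{BC}]\label{lem:BC}
A nonconstant real divisor of a nonzero real homogeneous harmonic polynomial $Y$ is admissible.
\end{lemma}

\begin{proof}
Otherwise $Y=NW$, with $N\ge0$ nonconstant. Then $\int_\Sp YW=\int_\Sp NW^2>0$, although $Y$ is orthogonal on $\Sp$ to all polynomials of lower degree.
\end{proof}

The next lemma is a form of the Malgrange--Ehrenpreis division inequality. It expresses the Volterra property described in the introduction.

\begin{lemma}\label{lem:div}
Let $\Psi\ne0$ be a polynomial of degree $d$, and let $g$ be entire. Then
\begin{equation}\label{div}
\widetilde\Psi(z)^2|g(z)|^2\le C_{n,d}\int_{\mathbb{T}^n}|(\Psi g)(z+\zeta)|^2\dd\zeta,\qquad z\in\mathbb{C}^n,
\end{equation}
where $\mathbb{T}^n=\{|\zeta_1|=\dots=|\zeta_n|=1\}$ has normalized measure. If $\Psi g$ is a Herglotz wave, then $g$ is bounded on $\R^n$ and has spectrum in the closed unit ball.
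\end{lemma}

\begin{proof}
By subharmonicity, $\log|g(z)|\le\int_{\mathbb{T}^n}\log|g(z+\zeta)|\dd\zeta$. By Mahler's inequality \cite{Ma}, each coefficient of the polynomial $\Psi(z+\cdot)$ is at most $2^{nd}\exp\int_{\mathbb{T}^n}\log|\Psi(z+\zeta)|\dd\zeta$ in modulus. These two bounds and Jensen's inequality give \eqref{div}. As $\widetilde\Psi$ is bounded below, a Herglotz wave $\Psi g$ gives $|g(z)|\le Ce^{|\operatorname{Im}z|}$, and the Paley--Wiener--Schwartz theorem applies.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $n\ge1$ and $s>1/2$. If $w\in L^2_s$ has spectrum in the closed unit ball, then $\int wh\dd x=0$ for every Herglotz wave $h$.
\end{lemma}

\begin{proof}
For $\delta>0$, the function $w_\delta(x)=w(x/(1+\delta))$ has spectrum in a smaller ball. So $w_\delta=k*w_\delta$ for a radial Schwartz function $k$ with $\hat k=0$ on $\Sp$, and $\int w_\delta h=\int w_\delta\,(k*h)=0$. As $\delta\to0$, $w_\delta\to w$ in $L^2_s$, while $h\in L^2_{-s}$.
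\end{proof}

The complex conjugate of a Herglotz wave is a Herglotz wave, so also $\int w\bar h=0$.

\section{Hypersurfaces with a center}\label{sect:center}

Our first theorem says that an infinitesimal similarity which preserves $\Psi$ to second order at infinity preserves it exactly.

\begin{theorem}\label{thm:moments}
Let $\Psi$ be admissible of degree $d$, and let $S=\Psi^{-1}(0)$. Suppose that $\jb{x}^Nf\in L^1(\R^n)$ for all $N$, that some moment of $f$ is nonzero, and that $S\subset Z[f]$. Let
\[
X=(\kappa x+Ax+b)\cdot\nabla,
\]
where $\kappa\in\R$, $b\in\R^n$, and $A$ is a real skew-symmetric matrix. If $X\Psi-\kappa d\,\Psi$ has degree at most $d-2$, then it is zero. In particular:
\begin{enumerate}
\item if $a$ is a center of $\Psi$, then $\Psi(a+\cdot)$ is homogeneous and divides a nonzero homogeneous harmonic polynomial;
\item if $b\cdot\nabla\Psi_d=0$, then $S$ is a cylinder in the direction $b$.
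\end{enumerate}
\end{theorem}

The hypotheses on $f$ hold for every nonzero integrable function with compact support or exponential decay.

\begin{example}
Let $d\ge5$ and $\Psi=Y_d+Y_{d-3}$, where $Y_j$ is a nonzero real homogeneous harmonic polynomial of degree $j$. Then $\Psi$ is admissible, because its leading form is. It is harmonic, so the classical test that $S$ must lie in the zero set of a harmonic polynomial gives no information. It is singular at the origin, and is neither even nor odd. By Theorem \ref{thm:moments}, $S$ is a set of injectivity for exponentially decaying functions.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We may assume that $f$ is real. Let $J=E1$, so that $J(x)=\sum_jc_j|x|^{2j}$ with real $c_j$. We expand $\int J(x-\eps y)f(y)\dd y$ as a formal power series
\[
\Phi=\sum_{m\ge0}\eps^mv_m(x),\qquad v_m(x)=\frac1{m!}\int f(y)(-y\cdot\nabla)^mJ(x)\dd y.
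\]
Each $v_m$ is a real Herglotz wave, with density $\frac1{m!}\int(-iy\cdot\theta)^mf(y)\dd y$. Since some moment is nonzero, $\Phi\ne0$. In the ring $\R[[x,\eps]]$, we also have
\[
\Phi=\sum_{j\ge0}c_j\eps^{2j}Q_j(x/\eps),\qquad Q_j(x)=\int|x-y|^{2j}f(y)\dd y.
\]
The polynomial $Q_j$ has degree at most $2j$ and vanishes on $S$, so it is divisible by $\Psi$. Therefore
\begin{equation}\label{factor}
\Phi=\Psi^\eps\,\Gamma,\qquad\Gamma=\sum_{m\ge0}\eps^mg_m(x)\ne0,\qquad g_m\in\R[[x]].
\end{equation}
Since $\Delta Q_j=2j(2j+n-2)Q_{j-1}$, the first nonzero $Q_j$ is harmonic. Its leading form is a homogeneous harmonic multiple of $\Psi_d$. By Lemma \ref{lem:BC}, $\Psi_d$ is admissible.

\emph{Step 1: a class of functions.} Let $\nu=n/2-1$ and $\Jc_\mu(x)=|x|^{-\mu}J_\mu(|x|)$, where $J_\mu$ is the Bessel function. For $k\in\mathbb{Z}$, let $\Ec_k$ be the space of finite sums
\[
\sum_{i\ge0}p_i\Jc_{\nu+i},\qquad p_i\in\R[x],\quad\deg p_i\le i+k.
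\]
Functions in $\Ec_k$ are entire, have spectrum in the closed unit ball, and are $O(\jb{x}^{k-(n-1)/2})$ on $\R^n$. In particular, $\Ec_{-2}\subset L^2_1$. Multiplication by a polynomial of degree $e$ maps $\Ec_k$ to $\Ec_{k+e}$. The space $\Ec_k$ is preserved by $Ax\cdot\nabla$, and also by $\partial_j$, because $\partial_j\Jc_\mu=-x_j\Jc_{\mu+1}$. As $J$ is a multiple of $\Jc_\nu$, we have $v_m\in\Ec_0$.

We claim that if $w\in\Ec_0$ vanishes on the real cone $\Psi_d^{-1}(0)$, then $w/\Psi_d\in\Ec_{-d}$. By repeated use of $\Jc_{\mu-1}=2\mu\Jc_\mu-|x|^2\Jc_{\mu+1}$, we can write
\[
w=p\Jc_{\nu+N}+q\Jc_{\nu+N+1},\qquad\deg p\le N,\quad\deg q\le N+1.
\]
The two Bessel functions have infinitely many positive zeros, and none in common. Hence $p$ and $q$ each have infinitely many zeros on every line of the cone through the origin, and so they vanish on the cone. They are thus divisible by $\Psi_d$, which proves the claim.

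Equation \eqref{factor} is the triangular system
\[
\Psi_dg_m=v_m-\sum_{j=1}^{\min(d,m)}\Psi_{d-j}g_{m-j},\qquad m\ge0.
\]
If $g_0,\dots,g_{m-1}\in\Ec_{-d}$, the right-hand side is in $\Ec_0$. Its Taylor series is divisible by $\Psi_d$, so it vanishes on the cone. By the claim and induction, every $g_m$ is in $\Ec_{-d}$.

\emph{Step 2: orthogonality.} Consider the derivation
\[
D=(Ax+\eps b)\cdot\nabla_x-\kappa\eps\partial_\eps.
\]
The coefficients of $D\Phi$ are Herglotz waves, and those of $D\Gamma$ are in $\Ec_{-d}$. By the chain rule,
\[
P:=D\Psi^\eps=\eps^d\,(X\Psi-\kappa d\,\Psi)(x/\eps),
\]
a polynomial in $(x,\eps)$ of degree at most $d-2$ in $x$. So the coefficients of $P\Gamma$ and of $P\,D\Gamma$ are in $\Ec_{-2}$. We apply $D$ to \eqref{factor} and multiply by $P\Gamma$, to get
\begin{equation}\label{key}
(P\Gamma)^2=(P\Gamma)\,D\Phi-(P\,D\Gamma)\,\Phi.
\end{equation}
Now integrate each coefficient over $\R^n$. By Lemma \ref{lem:orth}, the right-hand side gives zero. If $P\Gamma\ne0$, the lowest coefficient on the left is the square of a nonzero real function, which is a contradiction. Thus $P\Gamma=0$, and so $P=0$.

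For (1), take $X=(x-a)\cdot\nabla$. Then $\Psi(a+\cdot)$ is homogeneous by Euler's identity. It therefore equals $\Psi_d$, which divides a harmonic form, as shown above. For (2), take $X=b\cdot\nabla$.
\end{proof}

\begin{remark}
The bound $d-2$ is optimal. If $S$ is a harmonic cone and $X=b\cdot\nabla$, then $X\Psi$ usually has degree $d-1$. In that case the coefficients of $P\Gamma$ are only in $\Ec_{-1}$, and Lemma \ref{lem:orth} does not apply.
\end{remark}

We now relate this to the conjecture of \cite{AQ96}. Let $f\ne0$ be integrable with compact support. By the Weierstrass theorem, $Z[f]$ is the common zero set of the $Q_j$. Let $\Psi$ be the product of their distinct irreducible common factors which change sign. Then $Z[f]$ is the union of $S=\Psi^{-1}(0)$ and an algebraic set of dimension at most $n-2$. Suppose that $S$ is nonempty. Its \emph{asymptotic tangent hyperplanes} are
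\[
\{x:x\cdot\nabla\Psi_d(\theta)+\Psi_{d-1}(\theta)=0\},\qquad\theta\in\Sp,\quad\Psi_d(\theta)=0,\quad\nabla\Psi_d(\theta)\ne0.
\]

\begin{corollary}\label{cor:AQ}
The set $S$ lies in a harmonic cone if and only if its asymptotic tangent hyperplanes have a common point.
\end{corollary}

\begin{proof}
The hyperplanes all contain $a$ if and only if $a\cdot\nabla\Psi_d+\Psi_{d-1}$ vanishes at the regular real zeros of $\Psi_d$. Since $\Psi_d$ is admissible and has larger degree, this means that $a$ is a center. Theorem \ref{thm:moments} then puts $S$ in a harmonic cone. Conversely, if $S$ lies in a harmonic cone with vertex $a$, then $\Psi(a+\cdot)$ divides a homogeneous polynomial. It is therefore homogeneous, and $a$ is a center.
\end{proof}

\section{A uniqueness framework for $L^p$ functions}\label{sect:Lp}

An $L^p$ function need not have moments, so we work with one wave number at a time. For $S\subset\R^n$, let
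\[
\Nc(S)=\{\lambda>0:\text{some nonzero Herglotz wave vanishes on }\lambda S\}.
\]
This set takes the place of the Dirichlet spectrum in \cite{ABK}.

\subsection{Two lemmas}

\begin{lemma}\label{lem:null}
If $\Nc(S)$ has measure zero, then $S$ is a set of injectivity for $L^p$, $1\le p\le2$.
\end{lemma}

\begin{proof}
Let $S\subset Z[f]$. By the Hausdorff--Young inequality, $\hat f\in L^2_{\mathrm{loc}}$, so $\alpha_\lambda(\theta)=\hat f(\lambda\theta)$ is in $L^2(\Sp)$ for almost every $\lambda$. For $x\in S$ and $m\in C_c^\infty(0,\infty)$, Fourier inversion gives $\int m(\lambda)E\alpha_\lambda(\lambda x)\dd\lambda=0$. Using a countable dense subset of $S$, we see that $E\alpha_\lambda$ vanishes on $\lambda S$ for almost every $\lambda$. Hence $\hat f=0$.
\end{proof}

The second lemma limits the concentration of a Herglotz wave near a hyperplane.

\begin{lemma}\label{lem:slab}
Let $h$ be a Herglotz wave, and let $\ell$ be a real affine function with $|\nabla\ell|=1$. For $\rho\ge1$ and $x_0\in\R^n$,
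\[
\int_{|x-x_0|<\rho}\frac{|h|^2}{1+\ell^2}\dd x\le C\rho^{-1/2}\int\Big\langle\frac{x-x_0}{\rho}\Big\rangle^{-n-3}|h|^2\dd x,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix a Schwartz function $\chi$ with spectrum in the unit ball and $|\chi|\ge1$ on the unit ball. Then $h_0=\chi((x-x_0)/\rho)h$ is in $L^2$, with spectrum in the shell $\{\,||\xi|-1|\le1/\rho\}$. Every line meets this shell in a set of length at most $C\rho^{-1/2}$. Choose coordinates with $\ell=x_1-c$. The Cauchy--Schwarz inequality in $\xi_1$ and Plancherel's theorem give
\[
\int|h_0(x_1,y)|^2\dd y\le C\rho^{-1/2}\|h_0\|_{L^2}^2\qquad\text{for every }x_1.
\]
Now integrate against $(1+\ell^2)^{-1}\dd x_1$.
\end{proof}

\subsection{Countability of the nodal wave numbers}

\begin{theorem}\label{thm:Lp}
Let $\Psi$ be admissible and smooth at infinity, of degree $d\ge2$, and let $S=\Psi^{-1}(0)$. Suppose that $a$ is a center and that $\Psi(a+\cdot)$ is not homogeneous. Then $\Nc(S)$ is countable, and $S$ is a set of injectivity for $L^p(\R^n)$, $1\le p\le2$.
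\end{theorem}

\begin{proof}
We may take $a=0$, so that $\Psi_{d-1}=0$. Fix $s=9/16$.

\emph{Step 1: decay of the quotient.} We first show that
\begin{equation}\label{weighted}
\int\jb{x}^{2s+2d-4}\,\widetilde\Psi^{-2}\,|E\alpha|^2\dd x\le C\|\alpha\|^2\qquad\text{for all }\alpha\in L^2(\Sp).
\end{equation}
For large $R$, cover the shell $R\le|x|\le2R$ by balls $B_i$ of radius $\sqrt R$, whose centers $x_i$ lie in the shell and are $\sqrt R$-separated. Smoothness at infinity gives $|\nabla\Psi|\ge cR^{d-1}$ on $B_i$. By Taylor's formula, $\Psi=|\nabla\Psi(x_i)|\,\ell_i+O(R^{d-1})$ on $B_i$, where $\ell_i$ is affine with unit gradient. Hence
\[
\widetilde\Psi\ge cR^{d-1}(1+|\ell_i|)\quad\text{on }B_i.
\]
We also have $\sum_i\jb{(x-x_i)/\sqrt R}^{-n-3}\le C\jb{x/R}^{-2}$. So Lemma \ref{lem:slab} and \eqref{agmon} give
\begin{equation}\label{shell}
\int_{R\le|x|\le2R}\widetilde\Psi^{-2}|E\alpha|^2\dd x\le CR^{2-2d}R^{-1/4}\int\jb{x/R}^{-2}|E\alpha|^2\dd x\le CR^{2-2d+3/4}\|\alpha\|^2.
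\end{equation}
Multiply by $R^{2s+2d-4}$ and sum over dyadic $R$. The sum converges since $2s-5/4<0$, and \eqref{weighted} follows. The same estimate holds for each $\Psi^\lambda$, which has the same leading form.

For each $\lambda\in\Nc(S)$, choose a nonzero Herglotz wave $\phi_\lambda=E\alpha_\lambda$ vanishing on $\lambda S$. Then $\phi_\lambda=\Psi^\lambda g_\lambda$, with $g_\lambda$ entire. By Lemma \ref{lem:div}, $g_\lambda$ has spectrum in the closed unit ball. For $\zeta\in\mathbb{T}^n$, we have $\phi_\lambda(\cdot+\zeta)=E(e^{i\zeta\cdot\theta}\alpha_\lambda)$. So \eqref{div} and \eqref{weighted} show that
\[
\gamma_\lambda:=\jb{x}^{d-2}g_\lambda\in L^2_s.
\]

\emph{Step 2: orthogonality.} For distinct $\lambda,\mu\in\Nc(S)$, let
\[
P_{\lambda\mu}=\frac{\Psi^\lambda-\Psi^\mu}{\lambda-\mu}.
\]
This is a real polynomial of degree at most $d-2$, because $\Psi_{d-1}=0$. By Lemma \ref{lem:orth},
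\[
\int P_{\lambda\mu}\,g_\lambda\,\overline{\phi_\mu}\dd x=0=\int\phi_\lambda\,P_{\lambda\mu}\,\overline{g_\mu}\dd x.
\]
Subtracting, and dividing by $\lambda-\mu$, we obtain
\begin{equation}\label{orth}
\int P_{\lambda\mu}^2\,g_\lambda\,\overline{g_\mu}\dd x=0.
\end{equation}

Suppose that $\Nc(S)$ is uncountable. The pairs $(\lambda,\gamma_\lambda)$ then form an uncountable subset of the separable space $\R\times L^2$, so one of them is not isolated. That is, there are $\lambda$ and $\mu_j\ne\lambda$ in $\Nc(S)$ with $\mu_j\to\lambda$ and $\gamma_{\mu_j}\to\gamma_\lambda$ in $L^2$. The bounded functions $\jb{x}^{2-d}P_{\lambda\mu_j}$ converge uniformly to $\jb{x}^{2-d}\partial_\lambda\Psi^\lambda$. Passing to the limit in \eqref{orth} gives
\[
\int(\partial_\lambda\Psi^\lambda)^2|g_\lambda|^2\dd x=0.
\]
As $g_\lambda$ is real-analytic and nonzero, $\sum_jj\lambda^{j-1}\Psi_{d-j}=0$. So $\Psi$ is homogeneous, contrary to assumption. The last assertion follows from Lemma \ref{lem:null}.
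\end{proof}

\section{Example applications: quadrics}\label{sect:examples}

After a rigid motion and multiplication by a constant, an admissible polynomial of degree two has one of the forms
\[
\text{(a) }Q(x'),\qquad\text{(b) }Q(x')-1,\qquad\text{(c) }x_{r+1}-Q(x'),
\]
where $x'=(x_1,\dots,x_r)$ and $Q$ is a nondegenerate real quadratic form on $\R^r$. Let $S\subset\R^n$ be its zero set.

\begin{theorem}\label{thm:quadrics}
Let $1\le p<\infty$.
\begin{enumerate}
\item[(a)] In case (a), $S$ is a set of injectivity for $L^p(\R^n)$ if and only if $Q$ divides no nonzero homogeneous harmonic polynomial.
\item[(b)] In case (b), $S$ is a set of injectivity if $p\le2r/(r-1)$. If $r=1$, there is no restriction on $p$.
\item[(c)] In case (c), $S$ is a set of injectivity if $p\le2$.
\end{enumerate}
In particular, for $1\le p\le2$, a quadric fails to be a set of injectivity for $L^p$ if and only if it lies in a harmonic cone.
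\end{theorem}

The quadratic divisors of harmonic polynomials are studied in \cite{AKr}. The exponent in (b) is attained by an unbounded surface, as the next example shows.

\begin{example}\label{ex:sharp}
In $\R^3$, let $r_\pm$ be the distances to $(0,0,\pm1)$, and put
\[
f(x)=\frac{x_1}{x_1^2+x_2^2}\,(\cos2\pi r_+-\cos2\pi r_-).
\]
The first factor, $v$, is harmonic off the $x_3$ axis and homogeneous of degree $-1$ about each point of the axis. So $\Delta(v\,h(r_\pm))=v\,h''(r_\pm)$, and $\Delta f=-4\pi^2f$ off the axis. With $\sigma=(r_++r_-)/2$ and $\eta=(r_+-r_-)/2$, we have $x_1^2+x_2^2=(\sigma^2-1)(1-\eta^2)$. Hence
\[
|f|\le2\,\frac{|\sin2\pi\sigma|}{\sqrt{\sigma^2-1}}\,\frac{|\sin2\pi\eta|}{\sqrt{1-\eta^2}}\le\frac{C}{\jb{x}}.
\]
The singularity on the axis is therefore removable, and $f\in L^p(\R^3)$ for all $p>3$. For radial $k$, the convolution $k*f$ is a constant multiple of $f$. So $Z[f]$ contains the zero set of $f$, and with it the hyperboloid $\eta=\pm1/2$, that is, $4x_3^2-\frac43(x_1^2+x_2^2)=1$.
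\end{example}

We prove Theorem \ref{thm:quadrics} in the next three subsections.

\subsection{Cones and cylinders}

Part (a) is known \cite{AVZ}, and we include the short argument. Suppose that $f\ne0$ and $S\subset Z[f]$. The function $u=e^{\Delta}f$ is real-analytic and nonzero, and every $\Delta^ju$ vanishes on the cone $S$. If $u_m$ is a nonzero homogeneous term of the Taylor series of $u$, then every $\Delta^ju_m$ vanishes on $S$. The last nonzero one is a harmonic multiple of $Q$. Conversely, let $Y$ be a homogeneous harmonic multiple of $Q$, and let $f$ be $Y$ times a radial test function. By the Hecke--Bochner identity, $k*f$ is $Y$ times a radial function whenever $k$ is radial. So $S\subset Z[f]$.

Next, let $S=S'\times\R^{n-m}$, where $S'$ is a set of injectivity for $L^p(\R^m)$. Suppose that $S\subset Z[f]$, and write $\Delta=\Delta'+\Delta''$. For $y\in S'$ and $t>0$, the $L^p$ function $x''\mapsto e^{t\Delta'}f(y,x'')$ is annihilated by $e^{t\Delta''}$. By the Fourier transform in $x''$, it is zero. Using countably many pairs $(y,t)$, we find that $S'\subset Z[f(\cdot,x'')]$ for almost every $x''$. So $f=0$.

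It therefore suffices to prove (b) for $r=n$ and (c) for $r=n-1$. If $r=1$ in (b), a function on $\R$ which is odd about two points is periodic, and so is not in $L^p$ unless it is zero.

\subsection{Hyperboloids}\label{sect:hyp}

Let $n\ge2$ and $\Psi=\sum_ix_i^2/A_i-1$. By Theorem \ref{thm:Lp}, $\Nc(S)$ is countable. Let $f\in L^p$, with $p\le2n/(n-1)$, and let $S\subset Z[f]$. When $p>2$, $\hat f$ need not be a function, and Lemma \ref{lem:null} is unavailable. We use instead the operator
\[
\Kc=\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2+\sum_iA_i\partial_i^2,
\]
which commutes with radial convolutions. We have
\[
\Kc':=\Kc-|x|^2\Delta=\sum_{i,j}(A_i\delta_{ij}-x_ix_j)\partial_i\partial_j-(n-1)\,x\cdot\nabla,
\]
and a direct calculation gives
\[
\Kc'(\Psi g)=\Psi\,(\Kc'g-4x\cdot\nabla g-2ng).
\]
Thus $\Kc u=0$ on $S$ whenever $u$ is smooth and $u=\Delta u=0$ on $S$. By induction, $\Kc^j(k*f)=0$ on $S$ for all $j$ and all radial Schwartz functions $k$.

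Fix an open interval $I$ with compact closure in $(0,\infty)$. For $e\in C^\infty(I\times\Sp)$, define a distribution $T(e)$ on $I$ by
\[
\langle T(e),m\rangle=\big\langle\hat f,\;m(|\xi|)\,e(|\xi|,\xi/|\xi|)\big\rangle,\qquad m\in C_c^\infty(I).
\]
The map $T$ is linear over $C^\infty(I)$. Let $e_x(\lambda,\theta)=e^{i\lambda x\cdot\theta}$ and
\[
K=K_\lambda=-\Delta_\Sp+\lambda^2\sum_iA_i\theta_i^2+c,
\]
where $c$ is chosen so that $K_\lambda\ge1$ for $\lambda\in I$. Applying $\Kc$ to $e_x$ in the variable $x$ gives $(c-K)e_x$. Hence
\begin{equation}\label{Tzero}
T(K^je_x)=0\qquad\text{for all }x\in S,\ j\ge0.
\end{equation}

\emph{Step 1: $T(\varphi(K)e_x)=0$ for $\varphi\in C_c^\infty(\R)$ and $x\in S$.} By the energy estimate, and Duhamel's formula for the $\lambda$ derivatives, $\cos(t\sqrt K)$ acts continuously on $C^\infty(I\times\Sp)$, with bounds of polynomial growth in $t$. Since $e_x$ and the coefficients of $K$ are analytic, each seminorm of $K^je_x$ is at most $C^{j+1}(2j)!$. It follows that
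\[
t\mapsto\langle T(\cos(t\sqrt K)e_x),m\rangle
\]
is real-analytic on $\R$. Its Taylor series at $0$ vanishes by \eqref{Tzero}, so it is zero. The assertion follows on writing
\begin{equation}\label{calculus}
\varphi(K)=\int\psi(t)\cos(t\sqrt K)\dd t,
\end{equation}
where $\psi$ is the Schwartz function with $\varphi(s^2)=\int\psi(t)\cos(ts)\dd t$.

\emph{Step 2: $T(\varphi(K)e)$ is supported in $\Nc(S)$ for every $e$.} Let $\lambda_0\in I\setminus\Nc(S)$. Choose $\Lambda$, to the right of $\operatorname{supp}\varphi$, which is not an eigenvalue of $K_{\lambda_0}$. For $\lambda$ near $\lambda_0$, the spectral projection $\Pi_\lambda$ of $K_\lambda$ for $(-\infty,\Lambda]$ has constant finite rank and depends smoothly on $\lambda$. It equals $\varphi_1(K_\lambda)$ for a fixed $\varphi_1\in C_c^\infty(\R)$.

The vectors $\Pi_{\lambda_0}e_x$, $x\in S$, span the range of $\Pi_{\lambda_0}$. Indeed, if $\alpha$ is in the range and is orthogonal to all of them, then $E\bar\alpha$ vanishes on $\lambda_0S$, and so $\alpha=0$. A basis chosen among these vectors remains a basis for nearby $\lambda$. Near $\lambda_0$, we can thus write $\varphi(K)e=\sum_ib_i(\lambda)\varphi_1(K)e_{y_i}$, with $y_i\in S$ and $b_i$ smooth. Step 1 shows that $T(\varphi(K)e)=0$ there.

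\emph{Step 3: conclusion.} Suppose that $T(\varphi(K)e)\ne0$. Its support is countable and closed in $I$, so it has an isolated point. After multiplying by a cutoff in $\lambda$, we obtain $e_1\in C_c^\infty(I\times\Sp)$ such that $T(e_1)$ is nonzero and supported at one point. Then $\beta(t)=\langle T(e_1),e^{it\lambda}\rangle$ has the modulus of a nonzero polynomial.

On the other hand, $\beta(t)=\int fk_t\dd x$, where $k_t(x)=\int e^{-ix\cdot\xi+it|\xi|}e_1\dd\xi$. By stationary phase,
\[
|k_t(x)|\le C_N\,t^{-(n-1)/2}\jb{|x|-t}^{-N},\qquad t\ge1.
\]
H\"older's inequality, with $1/p+1/p'=1$, gives
\[
\frac1R\int_R^{2R}|\beta(t)|\dd t\le CR^{\,n/p'-(n+1)/2}\,\|f\|_{L^p(|x|\ge R/2)}+O(R^{-1}).
\]
This tends to zero, since $n/p'\le(n+1)/2$. We have a contradiction, so $T(\varphi(K)e)=0$ for all $\varphi$ and $e$.

If $\varphi(0)=1$, then $\varphi(K/N)e\to e$ in $C^\infty(I\times\Sp)$ as $N\to\infty$, by \eqref{calculus}. Hence $T(e)=0$ for all $e$. As $I$ is arbitrary, $\hat f$ is supported at the origin. So $f$ is a polynomial in $L^p$, and $f=0$. This proves (b).

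\subsection{Paraboloids}

Let $m=n-1$ and $\Psi=x_n-Q(x')$, where $Q$ is nondegenerate on $\R^m$. This polynomial has no center and is not smooth at infinity. We show that a Herglotz wave $\phi=E\alpha$ which vanishes on $S$ is zero. Each $\lambda S$ is a paraboloid of the same form, so this gives $\Nc(S)=\emptyset$, and (c) follows from Lemma \ref{lem:null}.

We take the Fourier transform along the axis. With $\varrho=\varrho(\tau)=\sqrt{1-\tau^2}$,
\[
\phi(x)=\int_{-1}^1e^{ix_n\tau}\phi_\tau(x')\dd\tau,\qquad
\phi_\tau(x')=\varrho^{m-2}\int_{S^{m-1}}e^{i\varrho x'\cdot\omega}\alpha(\varrho\omega,\tau)\dd\omega.
\]
For almost every $\tau$, $\phi_\tau$ is a dilated Herglotz wave on $\R^m$. Define the Volterra integral
\begin{equation}\label{volterra}
g_\tau(x')=-i\int_{-1}^\tau e^{i(\sigma-\tau)Q(x')}\phi_\sigma(x')\dd\sigma,
\qquad\text{so that}\qquad(i\partial_\tau-Q)g_\tau=\phi_\tau.
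\end{equation}
We have $g_{-1}=0$, and $g_1=0$ because $\phi(x',Q(x'))=0$. Integration by parts shows that $g=\int_{-1}^1e^{ix_n\tau}g_\tau\dd\tau$ equals $\phi/\Psi$. By Lemma \ref{lem:div} and continuity in $\tau$, $g_\tau$ has spectrum in the ball $|\xi'|\le\varrho(\tau)$. From \eqref{volterra} and the Cauchy--Schwarz inequality, for $\tau\in[-1,1]$,
\begin{equation}\label{point}
|g_\tau(x')|\le\int_{\theta_n<\tau}|\alpha|\dd\theta\le C(1+\tau)^{m/4}\,\|\alpha\|_{L^2(\theta_n<\tau)}.
\end{equation}

For $\chi\in C_c^\infty(-1,1)$, let $g^\chi=\int e^{ix_n\tau}\chi(\tau)g_\tau\dd\tau$, and define $\phi^\chi$ in the same way. Then $\Psi g^\chi=\phi^\chi+ig^{\chi'}$. Write $\|w\|_\sigma=\|\jb{x'}^\sigma w\|_{L^2(\R^n)}$. On functions with spectrum in a fixed ball, translation by $\zeta\in\mathbb{T}^n$ is convolution with a Schwartz function, and is uniformly bounded for $\|\cdot\|_\sigma$. Since $\widetilde\Psi\ge c\jb{x'}$, inequality \eqref{div} gives
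\begin{equation}\label{boot}
\|g^\chi\|_\sigma\le C\sup_{\zeta\in\mathbb{T}^n}\big\|\widetilde\Psi^{-1}\phi^\chi(\cdot+\zeta)\big\|_\sigma+C\|g^{\chi'}\|_{\sigma-1}.
\end{equation}

\emph{Step 1: $\|g^\chi\|_{9/16}<\infty$.} Let $h=\phi^\chi(\cdot+\zeta)$, which is a Herglotz wave. Plancherel's theorem in $x_n$ and \eqref{agmon} in $\R^m$ give $\int_{|x'|<R}|h|^2\dd x\le C_\chi R\|\alpha\|^2$. Cover the region $R\le|x'|\le2R$ by balls of radius $\sqrt R$ with $\sqrt R$-separated centers. On each ball, $\widetilde\Psi\ge cR(1+|\ell_i|)$ for an affine function $\ell_i$ with unit gradient. Summing Lemma \ref{lem:slab} as in \eqref{shell}, we get
\[
\int_{R\le|x'|\le2R}\widetilde\Psi^{-2}|h|^2\dd x\le CR^{-2-1/4}\int\jb{x'/R}^{-2}|h|^2\dd x\le C_\chi R^{-5/4}\|\alpha\|^2.
\]
So the first term on the right of \eqref{boot} is finite for $\sigma<5/8$. By \eqref{point}, $\|g^\chi\|_{-m}<\infty$ for every $\chi$. Finitely many applications of \eqref{boot} now prove the assertion.

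\emph{Step 2: a conservation law.} By Step 1, $g_\tau\in L^2_{9/16}(\R^m)$ for almost every $\tau$. Lemma \ref{lem:orth}, in $\R^m$ and after a dilation, gives $\int\overline{g_\tau}\,\phi_\tau\dd x'=0$. By \eqref{volterra},
\[
\partial_\tau|g_\tau|^2=2\operatorname{Im}(\overline{g_\tau}\,\phi_\tau),
\]
and the right-hand side is integrable on $[\tau_1,\tau_2]\times\R^m$ whenever $-1<\tau_1<\tau_2<1$. Therefore $M=\|g_\tau\|^2_{L^2(\R^m)}$ is finite and independent of $\tau\in(-1,1)$.

\emph{Step 3: $M=0$.} We rescale near the pole. For $0<\delta<1/8$ and $1\le t\le4$, put $\tau=-1+\delta t$ and
\[
G_t(y)=\delta^{-m/4}g_\tau(y/\sqrt\delta),\qquad F_t(y)=\delta^{1-m/4}\phi_\tau(y/\sqrt\delta),\qquad a_\delta=\int_{\theta_n<-1+4\delta}|\alpha|^2\dd\theta.
\]
Then $(i\partial_t-Q)G_t=F_t$ and $\|G_t\|^2_{L^2}=M$. Since $1\le\varrho(\tau)/\sqrt\delta\le3$, both functions have spectrum in the ball of radius $3$. All constants below are independent of $\delta$. By \eqref{point}, $|G_t|^2\le Ca_\delta$. By \eqref{agmon} in $\R^m$, and since $\mathrm{d}\theta=\varrho^{m-2}\delta\dd t\dd\omega$,
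\[
\int_1^4\|F_t\|^2_{L^2_{-3/4}}\dd t\le C\delta^{m/2}\int_1^4\!\int_{S^{m-1}}|\alpha(\varrho\omega,\tau)|^2\dd\omega\dd t\le Ca_\delta.
\]
The proof of \eqref{boot} applies to $G$ and $F$, with a fixed $\chi\in C_c^\infty(1,4)$ equal to $1$ on $[2,3]$. Taking $\sigma=1/4$ and using $\widetilde\Psi\ge c\jb{y}$, we obtain
\[
\int_2^3\|G_t\|^2_{L^2_{1/4}}\dd t\le C(a_\delta+M).
\]
Splitting the $y$ integral at $|y|=N$ gives
\[
M=\int_2^3\|G_t\|_{L^2}^2\dd t\le CN^ma_\delta+CN^{-1/2}(a_\delta+M).
\]
Let $\delta\to0$, so that $a_\delta\to0$, and then let $N\to\infty$. We find that $M=0$. Hence $g=0$ and $\phi=0$, which completes the proof of Theorem \ref{thm:quadrics}. \qed

\section{Conclusion}

We have proved uniqueness theorems for spherical means with centers on unbounded algebraic hypersurfaces, with no assumption on the support. Theorem \ref{thm:quadrics} decides the question for every quadric when $1\le p\le2$, and extends the theorem of \cite{ABK} to hyperboloids in its full range. Theorems \ref{thm:moments} and \ref{thm:Lp} apply in every degree to hypersurfaces with a center. They rest on the identities \eqref{key} and \eqref{orth}, which follow from the Volterra property of division.

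Two questions remain. We do not know whether Theorem \ref{thm:Lp} holds for $2<p\le2n/(n-1)$ when $d\ge3$. Also, the Agranovsky--Quinto conjecture remains open for hypersurfaces without a center. By Corollary \ref{cor:AQ}, what is left is to show that the asymptotic tangent hyperplanes are always concurrent. This is a condition on the two leading forms of $\Psi$ alone.

\end{document}
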